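\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bL}{\overline{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{K3 surfaces with finitely many Enriques involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28 (14J27 14J50)}
\keywords{K3 surface, Enriques involution, elliptic fibration, automorphism group, entropy}

\begin{document}

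\begin{abstract}
We prove that a K3 surface has no Enriques involution, exactly one, or infinitely many, and we classify the surfaces with exactly one in every characteristic. We also show that a complex K3 surface of positive entropy has either no anti-symplectic involution or infinitely many.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{Enriques involution} of a K3 surface $X$ is an involution $\iota$ without fixed points. The quotient $Y=X/\langle\iota\rangle$ is an Enriques surface, and $\Aut(Y)$ is the centralizer of $\iota$ in $\Aut(X)$ modulo $\langle\iota\rangle$. Ohashi \cite{Ohashi} proved that the Enriques involutions of a complex K3 surface fall into finitely many conjugacy classes, and that the number of classes can be arbitrarily large. The classes themselves are usually infinite. However, the K3 cover of a very general complex Enriques surface has a single Enriques involution.

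Nikulin \cite{Nikulin:elliptic} studied the K3 surfaces on which the number of Enriques involutions is finite and non-zero. Away from characteristic $2$, he showed that their N\'eron--Severi lattices belong to a finite set. His proof rests on finiteness theorems for hyperbolic reflection groups and does not produce a list, and to our knowledge the set has not been determined. We show that it consists of two lattices, with no restriction on the characteristic. Throughout, $U$ is the hyperbolic plane and the lattice $E_8$ is negative definite.

\begin{theorem}\label{thm:main}
Let $X$ be a K3 surface over an algebraically closed field of characteristic $p\ge0$, and let $\iota$ be an Enriques involution of $X$. The following conditions are equivalent:
\begin{enumerate}
\item The surface $X$ has finitely many Enriques involutions.
\item The only Enriques involution of $X$ is $\iota$.
\item The centralizer of $\iota$ has finite index in $\Aut(X)$.
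\item The lattice $\NS(X)$ is isomorphic to $U(2)\oplus E_8(2)$ or to $U(2)\oplus E_8\oplus E_8$.
\end{enumerate}
\end{theorem}

Over $\CC$, the first lattice belongs to the K3 cover of a very general Enriques surface. The second belongs to the K3 cover of a very general member of the two-dimensional family of Barth and Peters \cite{BarthPeters}; see Remark~\ref{rem:existence}.

The proof extends to involutions with fixed curves. We say that $X$ has \emph{positive entropy} if some automorphism acts on $\NS(X)$ with spectral radius greater than $1$.

\begin{theorem}\label{thm:anti}
Let $X$ be a complex projective K3 surface of positive entropy.
\begin{enumerate}
\item An anti-symplectic involution of $X$ has finitely many conjugates in $\Aut(X)$ if and only if it acts trivially on $\NS(X)$.
\item If $X$ has an anti-symplectic involution, then it has infinitely many.
\end{enumerate}
\end{theorem}

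\begin{remark}
The second lattice of Theorem~\ref{thm:main} shows that Theorem~\ref{thm:anti}(1) fails without the assumption on the entropy. The surfaces with infinite automorphism group that this assumption excludes were classified by Yu \cite{Yu} and by Brandhorst and Mezzedimi \cite{BrandhorstMezzedimi}.
\end{remark}

We use the principle that a structure preserved by a subgroup of finite index of $\Aut(X)$ restricts the Mordell--Weil groups of all elliptic fibrations on $X$. It appears in \cite{Nikulin:2refl,Nikulin:elliptic} for K3 surfaces and in \cite{MMV} for Enriques surfaces. In our case, it forces the anti-invariant part of $\NS(X)$ to be spanned by fiber components for every fibration coming from $Y$. We translate this into a condition on Nikulin's root invariant \cite{Nikulin:root}, and we show that only the root systems $\emptyset$ and $E_8$ satisfy it.

Section~\ref{sec:prelim} introduces the lattices attached to an involution and collects what we need about translations and root systems. In Section~\ref{sec:examples}, we prove that the two lattices of Theorem~\ref{thm:main} allow at most one Enriques involution. Section~\ref{sec:classification} contains the classification and the proofs of both theorems.

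\section{Preliminaries}\label{sec:prelim}

Let $X$ be a projective K3 surface over an algebraically closed field $k$. We refer to \cite{Huybrechts} for K3 surfaces and to \cite{CDL} for Enriques surfaces. The lattice $\NS(X)$ is even and hyperbolic. Its rank is at most $22$, and at most $20$ if $k=\CC$. We write $x.y$ for the intersection product. If $x$ is a \emph{$(-2)$-class}, that is, $x.x=-2$, then $x$ or $-x$ is effective. The nef cone is a closed chamber of the Weyl group, which is generated by the reflections in the $(-2)$-classes.

\subsection{Elliptic fibrations and translations}

For a primitive isotropic class $e\in\NS(X)$, let $V_e\subseteq\NS(X)_\QQ$ be the span of $e$ and of the $(-2)$-classes orthogonal to $e$. We call $e$ \emph{extremal} if $V_e=e^\perp$. This notion depends only on the lattice.

Suppose that $e$ is nef. Then it is the fiber class of a genus~$1$ fibration, and $V_e$ is the span of the fiber components. Modulo $\ZZ e$, the $(-2)$-classes orthogonal to $e$ form a root system. Its irreducible components correspond to the reducible fibers, and each is spanned by the curves in the corresponding fiber. In this way, every $(-2)$-class orthogonal to $e$ \emph{belongs} to a reducible fiber.

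Suppose moreover that the fibration is elliptic. A class $w\in\NS(X)$ with $w.e=0$ restricts to a point of the Jacobian of the generic fiber. Translation by this point extends to an automorphism $t_w$ of $X$, and $t_w^n=t_{nw}$. Restricting to the generic fiber, we find
\begin{equation}\label{eq:translation}
(t_w)_*x\equiv x+(x.e)\,w \pmod{V_e}\qquad\text{for all }x\in\NS(X).
\end{equation}

\begin{lemma}\label{lem:translations}
Let $e$ be the fiber class of an elliptic fibration. Let $H\subseteq\NS(X)_\QQ$ be a subspace that is not orthogonal to $e$ and is preserved by a subgroup $\Gamma\subseteq\Aut(X)$ of finite index. Then $e^\perp\subseteq H+V_e$.
\end{lemma}

\begin{proof}
Let $w\in\NS(X)$ be orthogonal to $e$. Choose $n\ge1$ with $t_{nw}\in\Gamma$ and $x\in H$ with $x.e\ne0$. By \eqref{eq:translation}, we have $n(x.e)w\in H+V_e$.
\end{proof}

\subsection{The lattices attached to an involution}\label{sec:lattices}

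We consider an involution $g$ of $X$ of one of the following two kinds:
\begin{itemize}
\item[(E)] The field $k$ is arbitrary and $g$ is an Enriques involution. We put $b=0$.
\item[(C)] We have $k=\CC$, the involution $g$ is anti-symplectic, and its fixed locus is a disjoint union of smooth rational curves $C_1,\dots,C_b$ with $b\ge1$.
\end{itemize}
Let $\pi\colon X\to Y$ be the quotient map. The surface $Y$ is smooth. Composing $g^*$ with the reflections in the $C_i$, we obtain an involution
\[
\theta(x)=g^*x+\sum_{i=1}^b(x.C_i)\,C_i
\]
of $\NS(X)$. Its invariant lattice $M$ consists of the $g$-invariant classes orthogonal to all $C_i$. In case (C), it is a rescaling of the Coble--Mukai lattice of $Y$ (see \cite[Chapter~9]{DK}). The next lemma is well known, and we include the short proof.

\begin{lemma}\label{lem:M}
The lattice $M$ is isomorphic to $U(2)\oplus E_8(2)$. It contains a nef and big class $h$ such that the only $(-2)$-classes orthogonal to $h$ are the $\pm C_i$.
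\end{lemma}

\begin{proof}
Let $H$ be a $g$-invariant ample class and put $h=2H+\sum(H.C_i)C_i$. This class is orthogonal to the $C_i$ and has positive degree on all other curves, which proves the second claim.

An invariant line bundle can be linearized, because every element of $k^\times$ is a square. Hence every invariant class is represented by an invariant divisor. In case (E), this gives $M=\pi^*\Num(Y)$, and $\Num(Y)\cong U\oplus E_8$.

In case (C), write $x\in M$ as $x=\pi^*D+\sum a_iC_i$. The condition $x.C_i=0$ says that $D.\pi(C_i)=2a_i$. As $2K_Y+\sum\pi(C_i)$ is numerically trivial, we have $D^2\equiv D.K_Y=-\sum a_i \pmod 2$. Therefore $x.x=2D^2+2\sum a_i^2$ is divisible by $4$, and $M=L(2)$ for an even lattice $L$. Since $M$ is the invariant lattice of an involution of the unimodular lattice $H^2(X,\ZZ)$, its discriminant group is killed by $2$. Thus $L$ is unimodular. By the Lefschetz formula, $H^2(X,\ZZ)^g$ has rank $10+b$. So $L$ has signature $(1,9)$, and $L\cong U\oplus E_8$.
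\end{proof}

In particular, $M$ contains no $(-2)$-class. Let $L\cong U\oplus E_8$ be the group $M$ with the form $m\cdot n=\frac12\,m.n$. The space $\bL=L/2L$ carries the non-degenerate quadratic form $q(\overline m)=\frac12\,m\cdot m \bmod 2$. We call $u\in\bL$ \emph{isotropic} if $u\neq0$ and $q(u)=0$. The isotropic vectors span $\bL$. The reduction map $\mathrm O(L)\to\mathrm O(\bL,q)$ is surjective \cite[\S1]{BarthPeters}. By Witt's theorem, every isotropic $u$ therefore lifts to a primitive isotropic vector of $L$.

Next, put
\[
P=(1-\theta)\NS(X),\qquad \ip vw=-\tfrac12\,v.w .
\]
This form is positive definite, and we call $\ip vv$ the \emph{norm} of $v\in P_\QQ$. The rank $r$ of $P$ is at most $12$ in case (E) and at most $10$ in case (C). The rule $\xi(x-\theta x)=\overline{x+\theta x}$ defines a homomorphism $\xi\colon P\to\bL$, and
\begin{equation}\label{eq:NS}
\NS(X)=\bigl\{\tfrac12(m+v) : m\in L,\ v\in P,\ \overline m=\xi(v)\bigr\}.
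\end{equation}
For $x=\frac12(m+v)$ and $y=\frac12(n+w)$, we have
\begin{equation}\label{eq:product}
2\,x.y=m\cdot n-\ip vw .
\end{equation}
It follows that $P$ is an even lattice and that
\begin{equation}\label{eq:mod2}
q(\xi(v))\equiv\tfrac12\ip vv,\qquad \xi(v)\cdot\xi(w)\equiv\ip vw \pmod 2 .
\end{equation}
The sublattice $M\oplus P$ of $\NS(X)$ has index $[P:2P]=2^r$, so
\begin{equation}\label{eq:det}
|\det\NS(X)|=2^{10-r}\det P .
\end{equation}

Let $B\subseteq P_\QQ$ be the span of the $C_i$, which form an orthonormal basis of $B$. The involution $g$ acts as $+1$ on $M$ and $B$, and as $-1$ on the orthogonal complement of $B$ in $P_\QQ$. A \emph{root} is a vector of norm $2$ in $P$. Let $R$ be the set of roots orthogonal to $B$. In case (E), the root system $R$ with the map $\xi$ is the root invariant of \cite{Nikulin:root}.

\begin{lemma}\label{lem:kernel}
The vectors of norm $4$ in $\ker\xi$ are exactly the $\pm2C_i$. We have $\ip v{C_i}\in\ZZ$ for all $v\in P$, and every root lies in $R$ or in $B$.
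\end{lemma}

\begin{proof}
By \eqref{eq:NS} and \eqref{eq:product}, a vector $v$ lies in $\ker \xi$ and has norm $4$ if and only if $\frac12v$ is a $(-2)$-class orthogonal to $M$. So the first claim follows from Lemma~\ref{lem:M}, and the second from \eqref{eq:mod2}. Let $a$ be a root with $\ip a{C_i}\ne0$. After a change of sign, $\ip a{C_i}=1$. Then $2a-2C_i$ lies in $\ker\xi$ and has norm $4$, so $a\in B$.
\end{proof}

The following two lemmas attach an elliptic fibration to each isotropic vector of $\bL$.

\begin{lemma}\label{lem:nef}
Let $u\in\bL$ be isotropic. There are a primitive nef isotropic class $e\in M$ and isometries $\alpha$ of $P$ and $\beta$ of $(\bL,q)$ such that
\[
\xi\circ\alpha=\beta\circ\xi,\qquad \alpha(B)=B,\qquad \beta(u)=\overline e .
\]
\end{lemma}

\begin{proof}
The second equality follows from the first by Lemma~\ref{lem:kernel}. Lift $u$ to a primitive isotropic vector $e\in M$ with $e.h>0$. We argue by induction on $e.h$.

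If $e$ is not nef, there is a smooth rational curve $C$ with $e.C<0$. It is none of the $C_i$, so $h.C>0$. Write $C=\frac12(m+a)$ as in \eqref{eq:NS}. Then $e\cdot m<0<h\cdot m$, so $m\cdot m<0$ by the Hodge index theorem. We have $\ip aa=m\cdot m+4$ by \eqref{eq:product}, and $a\neq0$ because $C\notin M$. Thus $m\cdot m=-2$ and $a$ is a root. By \eqref{eq:mod2}, the map $\xi$ intertwines the reflection of $P$ in $a$ with the reduction of the reflection of $L$ in $m$. The latter sends $e$ to $e+(e\cdot m)m$, whose product with $h$ is positive and smaller than $e.h$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $e\in M$ be primitive, nef and isotropic. The fibration defined by $e$ is elliptic, and $g$ acts non-trivially on its base. In particular, $g$ preserves at most two fibers.
\end{lemma}

\begin{proof}
In case (E), the class $e$ is the pullback of a half-fiber $F$ on $Y$. Since $Y$ has an \'etale K3 cover, the fibration $|2F|$ is elliptic \cite[Theorem~4.10.3]{CDL}. The preimage of a general member of $|2F|$ is a smooth curve of class $2e$. It thus consists of two smooth fibers, which are exchanged by $g$.

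In case (C), suppose that $g$ acts trivially on the base. Being anti-symplectic, it acts as $-1$ on the $1$-forms of a general fiber, so it has fixed points on that fiber. This contradicts $e.C_i=0$.
\end{proof}

\subsection{Minuscule vectors}\label{sec:minuscule}

Let $\Sigma$ be an irreducible root system of rank $n$ whose roots have norm $2$. We call a non-zero vector $\omega\in\QQ\Sigma$ \emph{minuscule} if $\ip\omega a\in\{0,\pm1\}$ for all $a\in\Sigma$. These vectors are the conjugates of the minuscule fundamental weights under the Weyl group, and they exist unless $\Sigma$ has type $E_8$ (see \cite{Bourbaki}). The roots orthogonal to $\omega$ span a hyperplane of $\QQ\Sigma$. The possible norms are as follows:
\[
\begin{array}{c|cccc}
\Sigma & A_n & D_n & E_6 & E_7\\ \hline
\rule{0pt}{14pt}\ip\omega\omega & \frac{j(n+1-j)}{n+1},\ 1\le j\le n & 1,\ \frac n4 & \frac43 & \frac32
\end{array}
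\]
We will use two consequences of this table:
\begin{equation}\label{eq:minuscule}
n\ge4\ip\omega\omega-1,\qquad\text{and}\qquad n\in\{7,8\}\ \text{ if }\ \ip\omega\omega=2 .
\end{equation}

\section{Examples}\label{sec:examples}

In this section we prove the implication (4) $\Rightarrow$ (2) of Theorem~\ref{thm:main}. The following lemma reduces it to a statement about $\NS(X)$.

\begin{lemma}\label{lem:faithful}
Two Enriques involutions of $X$ with the same invariant lattice in $\NS(X)$ are equal.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime different from the characteristic. An Enriques surface has second Betti number $10$. Hence an Enriques involution acts on $H^2_{\text{\'et}}(X,\QQ_\ell(1))$ as $+1$ on the span of $M$ and as $-1$ on its orthogonal complement. The action of $\Aut(X)$ on this cohomology group is faithful: see \cite[Chapter~15]{Huybrechts} in characteristic $0$ and \cite[Theorem~1.4]{Keum} in positive characteristic.
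\end{proof}

\subsection{The lattice \texorpdfstring{$U(2)\oplus E_8(2)$}{U(2)+E8(2)}}

\begin{proposition}\label{prop:ten}
If $\NS(X)\cong U(2)\oplus E_8(2)$, then $X$ has at most one Enriques involution.
\end{proposition}

\begin{proof}
The invariant lattice of an Enriques involution is primitive of rank $10$, so it is all of $\NS(X)$. Now apply Lemma~\ref{lem:faithful}.
\end{proof}

\subsection{The lattice \texorpdfstring{$U(2)\oplus E_8\oplus E_8$}{U(2)+E8+E8}}

We denote this lattice by $\Lambda$. The next lemma is essentially contained in \cite{Nikulin:2refl}. It concerns only the lattice, so we may prove it over $\CC$ and use it in any characteristic.

\begin{lemma}\label{lem:cusp}
Let $\mathcal C$ be a closed chamber of the Weyl group of $\Lambda$. There is a primitive isotropic vector $e_0\in\mathcal C$ with the following properties:
\begin{enumerate}
\item It is fixed by a subgroup of finite index of the stabilizer of $\mathcal C$ in $\mathrm O(\Lambda)$.
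\item Every other primitive isotropic vector in $\mathcal C$ is extremal.
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice $\Lambda$ embeds primitively in $U^3\oplus E_8^2$. Hence we can identify $\Lambda$ with $\NS(X_0)$ for a complex K3 surface $X_0$, and $\mathcal C$ with its nef cone. The discriminant group of $\Lambda$ is $(\ZZ/2\ZZ)^2$. By the Torelli theorem, $X_0$ has an involution acting as $+1$ on $\Lambda$ and as $-1$ on $\Lambda^\perp$, and this involution is central in $\Aut(X_0)$. By \cite[Theorem~4.2.2]{Nikulin:2refl}, its fixed locus consists of one curve of genus $\frac12(22-18-2)=1$ and eight rational curves. The class $e_0$ of the curve of genus $1$ is therefore fixed by $\Aut(X_0)$. Again by the Torelli theorem, the image of $\Aut(X_0)$ has finite index in the stabilizer of $\mathcal C$. This proves (1).

If $e\ne e_0$ is as in (2), then $e.e_0>0$, and Lemma~\ref{lem:translations} gives $e^\perp\subseteq\QQ e_0+V_e$. As $V_e\subseteq e^\perp$ and $e_0\notin e^\perp$, we get $e^\perp=V_e$.
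\end{proof}

\begin{proposition}\label{prop:eighteen}
If $\NS(X)\cong\Lambda$, then $X$ has at most one Enriques involution.
\end{proposition}

\begin{proof}
Let $\iota$ be an Enriques involution. We use the notation of Section~\ref{sec:lattices} for $g=\iota$, and we show that $P_\QQ$ does not depend on $\iota$.

By \eqref{eq:det}, the even lattice $P$ is unimodular of rank $8$, so it is a root lattice of type $E_8$. It contains mutually orthogonal vectors $y_1,\dots,y_8$ of norm $4$ such that $\frac12(y_i\pm y_j)$ is a root for $i\ne j$. In particular, all $y_i$ have the same image under $\xi$, and this image is isotropic by \eqref{eq:mod2} and Lemma~\ref{lem:kernel}. By Lemma~\ref{lem:nef}, we may assume that $\xi(y_i)=\overline e$ for a primitive nef isotropic class $e\in M$. Then the $x_i=\frac12(e+y_i)$ are $(-2)$-classes orthogonal to $e$.

Let $i\neq j$ and $a=\frac12(y_i+y_j)$. By \eqref{eq:mod2}, we have $q(\xi(a))=1$ and $\xi(a)\cdot\overline e=0$. The orthogonal complement of $e$ in $L$ is isomorphic to $\ZZ e\oplus E_8$, and every class of $E_8/2E_8$ with $q=1$ contains a vector of square $-2$. So there is $m\in L$ with $\overline m=\xi(a)$, $m\cdot e=0$ and $m\cdot m=-2$. By \eqref{eq:product}, the $(-2)$-class $\frac12(m+a)$ is orthogonal to $e$ and has product $-1$ with both $x_i$ and $x_j$. Hence all $x_i$ belong to the same fiber $\Phi$.

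Since $\iota^*x_i=e-x_i$, the fiber $\Phi$ is preserved by $\iota$. Since $y_i=2x_i-e$, the span of its components contains $P$. A component of another reducible fiber would be a $(-2)$-class in $P^\perp=M$. Thus $\Phi$ is the only reducible fiber.

Having no fixed points, $\iota$ preserves no component and no singular point of $\Phi_{\mathrm{red}}$. By Kodaira's classification, $\Phi$ is a cycle of $2n$ curves $D_1,\dots,D_{2n}$, and $\iota$ exchanges $D_i$ and $D_{i+n}$. The $n$ differences $D_i-D_{i+n}$ form a basis of $P_\QQ$, so $n=8$. Therefore $\dim V_e=16<17=\dim e^\perp$, and $e$ is not extremal.

By Lemma~\ref{lem:cusp}, the class $e$ does not depend on $\iota$. Neither does $\Phi$, nor the span $P_\QQ$ of the differences of opposite components of $\Phi$, nor $M=P^\perp$. We conclude by Lemma~\ref{lem:faithful}.
\end{proof}

\begin{remark}\label{rem:existence}
Every complex K3 surface with one of these two lattices does have an Enriques involution. Take the identity of $U(2)\oplus E_8(2)$, or the involution of $\Lambda$ exchanging the two copies of $E_8$, and extend it by $-1$ on the transcendental lattice. No $(-2)$-class is anti-invariant, so a conjugate under the Weyl group is induced by an involution of $X$. Its invariant lattice is $U(2)\oplus E_8(2)$, so it has no fixed points by \cite[Theorem~4.2.2]{Nikulin:2refl}.

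The surfaces in the two-dimensional family of \cite[\S4]{BarthPeters} contain a configuration of smooth rational curves of type $E_8$. It splits in the K3 cover, so $P$ contains a root lattice of type $E_8$. For a very general member the cover has Picard number $18$, and its N\'eron--Severi lattice is $\Lambda$ by the computation in the proof of Corollary~\ref{cor:dichotomy} below.
\end{remark}

\section{Classification}\label{sec:classification}

Let $g$ be an involution of kind (E) or (C), with the notation of Section~\ref{sec:lattices}. For an isotropic vector $u\in\bL$, put
\[
R_u=\{a\in R:\xi(a)\cdot u=0\},
\]
and let $W_u$ be the orthogonal complement of $B+\QQ R_u$ in $P_\QQ$. Suppose that $g$ has finitely many conjugates. We first show that $W_u$ is accounted for by the $g$-invariant fibers of an elliptic fibration. Comparing different $u$, we deduce that $W_u=0$ for all $u$. This leaves only two possibilities for $R$.

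\begin{proposition}\label{prop:basis}
Assume that $g$ has finitely many conjugates, and let $u\in\bL$ be isotropic. Then $W_u$ has an orthogonal basis $S_u$ with the following properties:
\begin{enumerate}
\item We have $|S_u|\le2$, and $S_u=\emptyset$ if $u\notin\xi(P)$.
\item Every $s\in S_u$ has norm $4$ in case \textup{(E)}, and norm $3$ or $4$ in case \textup{(C)}.
\item We have $\ip sa=\pm1$ for all $s\in S_u$ and $a\in R\setminus R_u$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nef}, we may assume that $u=\overline e$ for a primitive nef isotropic class $e\in M$. Let $T$ be the set of vectors $v\in P$ of norm $4$ with $\xi(v)=u$.

Let $y=\frac12(n+w)$ be a $(-2)$-class orthogonal to $e$, written as in \eqref{eq:NS}. Then $n\cdot e=0$ and $w\ne0$, so $0<\ip ww=n\cdot n+4\le4$. If $n\cdot n=0$, then $n\in\ZZ e$. By Lemma~\ref{lem:kernel}, one of the following holds:
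\begin{itemize}
\item[(i)] $w$ is a root with $\xi(w)\cdot u=0$, and hence $w\in R_u$ or $w\in B$;
\item[(ii)] $n\in\ZZ e$ and $w=\pm2C_i$ for some $i$;
\item[(iii)] $n\in\ZZ e$ and $w\in T$.
\end{itemize}
The centralizer of $g$ has finite index in $\Aut(X)$ and permutes the $C_i$, so it preserves $M$. By Lemmas~\ref{lem:base} and~\ref{lem:translations}, we have $P\subseteq e^\perp\subseteq M_\QQ+V_e$. Applying $1-\theta$, we see that $P_\QQ$ is spanned by $B$, $R_u$ and $T$.

Let $T'$ be the set of elements of $T$ outside $B+\QQ R_u$, and let $v\in T'$. For every root $a$, we have $|\ip va|\le2$ by the Cauchy--Schwarz inequality. If $\ip va=2$, then $a$ and $v-a$ are roots whose images under $\xi$ are orthogonal to $u$, so their sum $v$ lies in $B+\QQ R_u$. This is excluded, and so is $\ip va=-2$. By \eqref{eq:mod2}, we obtain
\begin{equation}\label{eq:pairing}
\ip va=\begin{cases}0&\text{if }\xi(a)\cdot u=0,\\ \pm1&\text{if }\xi(a)\cdot u=1.\end{cases}
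\end{equation}
Let $s(v)$ be the orthogonal projection of $v$ to $B^\perp$. By \eqref{eq:pairing}, it is a non-zero vector of $W_u$ satisfying (3), and the $s(v)$ with $v\in T'$ span $W_u$. The numbers $\ip v{C_i}$ are integers whose squares add up to less than $4$. Hence
\[
v=s(v)+\sum_{i\in J}\pm C_i
\]
for a subset $J\subseteq\{1,\dots,b\}$, and $s(v)$ has norm $4-|J|$.

We now attach a fiber to $v$. Let $A$ be the span of $s(v)$ and the $C_i$ with $i\in J$. Changing signs in the sum above produces vectors $v'\in T'$, and these vectors span $A$. We claim that every $(-2)$-class $y=\frac12(n+w)$ orthogonal to $e$ is orthogonal to $A$ or lies in $\QQ e+A$. In case (i), it is orthogonal to $A$ by \eqref{eq:pairing}. Case (ii) is clear. In case (iii), suppose that $\ip w{v'}\ne0$ for one of the $v'$. This number is even by \eqref{eq:mod2}, so after a change of sign of $y$ it is $4$ or $2$. If it is $4$, then $w=v'$. If it is $2$, then $w-v'$ lies in $\ker\xi$ and has norm $4$, so $w-v'=\pm2C_i$. Here $i\in J$, because $\ip{w-v'}{v'}\neq0$. This proves the claim.

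Every $w\in T'$ arises from a $(-2)$-class orthogonal to $e$, namely $\frac12(e+w)$. So the same argument shows that either $s(w)=\pm s(v)$, or $w$ is orthogonal to $A$. In the second case, $s(w)$ is orthogonal to $s(v)$. Choosing one vector from each pair $\pm s(v)$, we thus obtain an orthogonal basis $S_u$ of $W_u$. It is empty if $u\notin\xi(P)$.

The $(-2)$-class $\frac12(e+v)$ has product $\pm1$ with each $C_i$, $i\in J$, and together these classes span $A$ modulo $e$. By the claim, $\QQ e+A$ is therefore the span of the components of a single fiber $\Phi$. This fiber has $|J|+2$ components, among them the $C_i$ with $i\in J$. It is preserved by $g$, because $\QQ e+A$ is. Distinct elements of $S_u$ give distinct fibers, so $|S_u|\le2$ by Lemma~\ref{lem:base}. This proves (1).

It remains to prove (2), which is clear if $J=\emptyset$. Suppose that $i\in J$, so that we are in case (C). As $g^*s(v)=-s(v)$, the involution $g$ exchanges the two components $D$ and $D'$ of $\Phi$ that are not among the $C_j$, $j\in J$. Since $\Phi$ is connected and the $C_j$ are disjoint, $C_i$ meets $D\cup D'$. A point of intersection is fixed by $g$, so it lies on $C_i$, $D$ and $D'$. The only Kodaira type with three components through one point is $\mathrm{IV}$. Hence $|J|=1$, and $s(v)$ has norm $3$.
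\end{proof}

\begin{proposition}\label{prop:span}
If $g$ has finitely many conjugates, then $P_\QQ=B+\QQ R_u$ for every isotropic $u\in\bL$.
\end{proposition}

\begin{proof}
Let $Z$ be the orthogonal complement of $B+\QQ R$ in $P_\QQ$. We say that an irreducible component $\Sigma$ of $R$ is \emph{odd for $u$} if $\Sigma\not\subseteq R_u$.

Fix $u$ with $W_u\ne0$, and let $\Sigma$ be odd for $u$. By Proposition~\ref{prop:basis}(3), the orthogonal projection of any $s\in S_u$ to $\QQ\Sigma$ is a minuscule vector $\omega_\Sigma$, and the roots of $\Sigma$ orthogonal to it are those of $\Sigma\cap R_u$. Thus $\omega_\Sigma$ spans the orthogonal complement of $\Sigma\cap R_u$ in $\QQ\Sigma$, and up to sign it does not depend on $s$. It follows that
\begin{equation}\label{eq:W}
W_u=Z\oplus\bigoplus_{\Sigma\text{ odd for }u}\QQ\,\omega_\Sigma .
\end{equation}
We have $\ip{\omega_\Sigma}s=\pm\ip{\omega_\Sigma}{\omega_\Sigma}$ for all $s\in S_u$. Expanding $\omega_\Sigma$ in the orthogonal basis $S_u$ gives
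\[
\frac1{\ip{\omega_\Sigma}{\omega_\Sigma}}=\sum_{s\in S_u}\frac1{\ip ss}.
\]
We compare this with \eqref{eq:minuscule}. In case (E), the rank of $R$ is at most $12$ and $\omega_\Sigma$ has norm $4/|S_u|$. Hence $|S_u|=2$, and $\Sigma$ has rank $7$ or $8$. In case (C), the rank of $R$ is at most $r-b\le9$, so $\omega_\Sigma$ has norm less than $3$. Hence $|S_u|=2$, the norm of $\omega_\Sigma$ is at least $\frac32$, and $\Sigma$ has rank at least $5$. In both cases there is no room in $R$ for a second odd component, so $\dim Z=1$ by \eqref{eq:W}. If instead no component is odd for $u$, then $Z=W_u$.

Thus $W_u\ne0$ implies $Z\ne0$, and it suffices to show that $Z=0$. Suppose otherwise. Then $W_u\neq0$ for all isotropic $u$, so $\xi$ is surjective by Proposition~\ref{prop:basis}(1).

In case (C), the vector $2C_1$ lies in $\ker\xi$. It does not lie in $2P$, because $P$ is even. So $\xi(P)$ has dimension at most $r-1\le9$, a contradiction.

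In case (E), we get $10\le r\le12$. As $\dim Z\le2$, the set $R$ is not empty. The image of a root under $\xi$ is non-zero, and the isotropic vectors span $\bL$, so every component of $R$ is odd for some $u$. By the above, $\dim Z=1$ and every component has rank $7$ or $8$. This is impossible, since $R$ has rank $r-1\in\{9,10,11\}$.
\end{proof}

\begin{lemma}\label{lem:drop}
Let $\Sigma$ be an irreducible component of $R$ that is not of type $E_8$. Then there is an isotropic $u\in\bL$ such that $\Sigma\cap R_u$ does not span $\QQ\Sigma$.
\end{lemma}

\begin{proof}
Put $Q=\ZZ\Sigma$. We use the standard models of $A_n$ and $D_n$ in terms of orthonormal vectors $\eps_i$.

Suppose first that $\Sigma$ has type $A_n$ with $n\ge4$, or type $E_6$. In the first case, put $y=\eps_1+\eps_2-\eps_3-\eps_4$. In the second, put $y=2\eps_1$, in the lattice of a subsystem of type $D_5$. Then $y\in Q$ has norm $4$. The roots having even product with $y$ form a system of type $A_3+A_{n-4}$ or $D_5$, respectively. By \eqref{eq:mod2}, the vector $u=\xi(y)$ has the required property.

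In the remaining cases, we look for a minuscule vector $\omega$ and for $u\in\bL$ with $q(u)=0$ and
\begin{equation}\label{eq:character}
\xi(x)\cdot u\equiv\ip x\omega\pmod2\qquad\text{for all }x\in Q.
\end{equation}
Such a $u$ is non-zero, and $\Sigma\cap R_u$ is orthogonal to $\omega$. Let $K$ be the kernel of the map $Q/2Q\to\bL$ induced by $\xi$. Since $\bL$ is non-degenerate, \eqref{eq:character} has a solution as soon as its right-hand side vanishes on $K$. By \eqref{eq:mod2}, the space $K$ lies in the radical of the bilinear form on $Q/2Q$, and its elements are represented by vectors of norm divisible by $4$. By Lemma~\ref{lem:kernel}, none is represented by a vector of norm exactly $4$.

Suppose that $\Sigma$ has type $A_1$, $A_2$, $A_3$ or $E_7$. The radical of $Q/2Q$ is zero for $A_2$. For $A_1$, $A_3$ and $E_7$, it is spanned by a vector of norm $2$, $4$ and $6$, respectively. Thus $K=0$. Choose any minuscule $\omega$. The solutions of \eqref{eq:character} form a coset of $\xi(Q)^\perp$. This space has dimension at least $3$, while its radical $\xi(Q)\cap\xi(Q)^\perp$ has dimension at most $1$. So the bilinear form does not vanish on it, and $q$ is not constant on any of its cosets. Hence some solution has $q(u)=0$.

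Finally, suppose that $\Sigma$ has type $D_n$ with $n\ge4$. Put $z=2\eps_1$ and $y=\eps_1+\dots+\eps_n$. The radical of $Q/2Q$ is spanned by $z$ if $n$ is odd, and by $z$ and $y$ if $n$ is even. As $z$ has norm $4$, the space $K$ is zero or is spanned by one of $y$ and $y+z$. The minuscule vectors $\frac12y$ and $\frac12y-\eps_1$ differ by $\eps_1$, which has odd product with both $y$ and $y+z$. So one of them, which we call $\omega$, has even product with the vectors representing $K$. Let $u_0$ be a solution of \eqref{eq:character}. Since $z$ lies in the radical, $u_0+\xi(z)$ is a solution as well. Since $\ip z\omega$ is odd, we have $q(u_0+\xi(z))=q(u_0)+1$. Hence one of these two solutions has $q=0$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
If $g$ has finitely many conjugates, then either $g$ acts trivially on $\NS(X)$, or the lattice $N=\{x\in\NS(X): x.C_i=0\text{ for all }i\}$ is isomorphic to $\Lambda$.
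\end{corollary}

\begin{proof}
By Proposition~\ref{prop:span} and Lemma~\ref{lem:drop}, we have $P_\QQ=B\oplus\QQ R$, and every component of $R$ has type $E_8$. If $R=\emptyset$, then $g$ acts trivially on $\NS(X)$. Otherwise $R$ has type $E_8$, because $r\le12$. The lattice $Q=\ZZ R$ is then unimodular, so $Q=P\cap B^\perp$. Hence $N$ consists of the classes $\frac12(m+v)$ in \eqref{eq:NS} with $v\in Q$.

Choose a decomposition $L=U\oplus E_8$ and an isomorphism $\varphi\colon Q\to E_8$ with $\varphi(v)\cdot\varphi(w)=-\ip vw$. Both $\xi$ and $\varphi$ induce isometric embeddings of the non-degenerate quadratic space $Q/2Q$ into $\bL$. By Witt's theorem, they differ by an element of $\mathrm O(\bL,q)$, and this element lifts to $\mathrm O(L)$. After changing the decomposition, we may thus assume that $\xi(v)=\overline{\varphi(v)}$ for all $v\in Q$. Then
\[
N=U(2)\oplus\bigl\{\tfrac12(\varphi(v)+v):v\in Q\bigr\}\oplus\bigl\{\tfrac12(\varphi(v)-v):v\in Q\bigr\}.
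\]
By \eqref{eq:product}, this sum is orthogonal and its last two summands are isomorphic to $E_8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (2) $\Rightarrow$ (1) is trivial, and (1) $\Rightarrow$ (3) holds because the conjugates of $\iota$ are Enriques involutions. Assume (3), and apply Corollary~\ref{cor:dichotomy} in case (E). Either $\NS(X)=M\cong U(2)\oplus E_8(2)$, or $\NS(X)=N\cong\Lambda$. This is (4). Finally, (4) $\Rightarrow$ (2) follows from Propositions~\ref{prop:ten} and~\ref{prop:eighteen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
An anti-symplectic involution acts as $-1$ on the transcendental lattice. By the Torelli theorem, at most one of them acts trivially on $\NS(X)$, and such an involution is central.

Conversely, let $g$ be an anti-symplectic involution whose centralizer $\Gamma$ has finite index. An isometry of a hyperbolic lattice that fixes a non-zero vector of non-negative square has spectral radius $1$. As $X$ has positive entropy, no subgroup of finite index of $\Aut(X)$ fixes such a vector. The fixed locus of $g$ is a disjoint union of smooth curves, which are permuted by $\Gamma$. So these curves have negative square and are rational, and $g$ is of kind (E) or (C).

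Suppose that $g$ acts non-trivially on $\NS(X)$. Then $N\cong\Lambda$ by Corollary~\ref{cor:dichotomy}. The class $h$ of Lemma~\ref{lem:M} lies in $N$ and has positive product with every effective $(-2)$-class of $N$. These classes therefore cut out a chamber of the Weyl group of $N$. The group $\Gamma$ preserves $N$ and this chamber. By Lemma~\ref{lem:cusp}, a subgroup of finite index of $\Gamma$ fixes a non-zero isotropic class. This contradiction proves (1).

For (2), suppose that $X$ has finitely many anti-symplectic involutions and that $g$ is one of them. By (1), all of them act trivially on $\NS(X)$, so $g$ is the only one. As above, it is of kind (E) or (C). By Lemmas~\ref{lem:nef} and~\ref{lem:base}, there is an elliptic fibration, with fiber class $e$, on whose base $g$ acts non-trivially. The discriminant group of $\NS(X)=H^2(X,\ZZ)^g$ is killed by $2$, so some class has product $2$ with the primitive class $e$. It exhibits the generic fiber as a double cover of a projective line. The covering involution extends to $X$. It acts trivially on the base and as $-1$ on the $1$-forms of a general fiber. Hence it is anti-symplectic and different from $g$, a contradiction.
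\end{proof}

\end{document}
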